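# Tight Bounds for Property Testing of Curve Similarity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the query complexity of testing the discrete Fréchet distance in the model of Afshani, Buchin, Driemel, Richter and Wong. A query reveals one row or column of the free space matrix of two curves with $n$ vertices. A tester must accept similar curves, and must reject $\varepsilon$-far curves with constant probability. For $t$-local matrices, the previous bounds were $O(\frac t\varepsilon\log\frac t\varepsilon)$ queries if $t$ is known and $O((t^3+t^2\log n)\frac{\log\log t}{\varepsilon})$ queries if it is not. We prove that the complexities are

$$\Theta\Big(\min\Big\{n,\frac t\varepsilon\Big\}\Big)\qquad\text{and}\qquad\Theta\Big(\min\Big\{n,\frac1\varepsilon\Big(t+\frac{\log N}{\log\log N}\Big)\Big\}\Big),$$

respectively, where $N=\max\{\varepsilon n,16\}$. This holds for all $n$, all $t\ge2$ and all $\varepsilon\le\frac1{32}$. For sufficiently large $n$, the lower bound $\Omega(t/\varepsilon)$ holds even with two-sided error.

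## 1 Introduction

How much of two long curves must we inspect to notice that they are dissimilar? Afshani, Buchin, Driemel, Richter and Wong [1] formulated this question as a property testing problem for the Fréchet distance. Their algorithms access the curves through ball range queries and never reject a similar pair, so they can serve as filters ahead of an exact computation. The number of queries depends on a locality parameter $t$, which is small for evenly sampled approximate shortest paths.

They give one tester that receives $t$ as input and a more expensive one that does not, and they ask for lower bounds. To our knowledge their bounds have not been improved, and no lower bounds were known. We improve both testers and prove that the new ones are optimal up to constant factors.

Several of our tools have precedents. Our central inequality is a Monge property, proved by an exchange argument of the kind used in semi-local string comparison [9]. We compute a monotone function locally from data that need not be monotone, as in property-preserving reconstruction [2, 8]. The simplest version of this step follows the binary search test of Ergün et al. [5]. A faster version uses the fact that a monotone curve is nearly straight at most scales. This principle is familiar from the work of Jones [6] and was applied to string alignment by Mao and Rubinstein [7]. One of our two lower bounds adapts Belovs's construction for monotonicity testing [4], where the product $\varepsilon n$ plays the same role as here.

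## 2 Preliminaries

Let $P=\langle p_1,\dots,p_n\rangle$ and $Q=\langle q_1,\dots,q_n\rangle$ be curves in a metric space, and let $\delta>0$. Their *free space matrix* $M$ has a zero in column $x$ and row $y$ if $\operatorname{dist}(p_x,q_y)\le\delta$, and a one otherwise. We write $(x,y)$ for this entry and number the rows from bottom to top.

A *coupling path* leads from $(1,1)$ to $(n,n)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. Its *cost* is the number of ones it visits. We call $M$ *positive* if some coupling path has cost zero, that is, if the discrete Fréchet distance is at most $\delta$. A *line* is a row or a column, and a *barrier* is a line without zeros.

**Definition 2.1 ($t$-local [1]).** The matrix $M$ is *$t$-local* if all zeros $(x,y)$ and $(x',y')$ satisfy
$$|x-x'|\le t(2+|y-y'|)\quad\text{and}\quad|y-y'|\le t(2+|x-x'|).$$

In particular, two zeros on a common line are at most $2t$ apart. We take $t$ to be a positive integer, since rounding affects only constant factors.

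A curve is *$t$-straight* if no subcurve is longer than $t$ times the distance between its endpoints. Two $t$-straight curves with edge lengths in $[\delta/\alpha,\alpha\delta]$ have an $\alpha^2t$-local matrix [1, Section 2].

It is convenient to count lines instead of ones. Two zeros $(x,y)$ and $(x',y')$ are *inverted* if $x<x'$ and $y>y'$. A *chain* is a set of zeros without an inverted pair. It *covers* the lines through its elements and *misses* all others. The *deficiency* $\operatorname{def}(M)$ is the least number of lines missed by a chain.

**Lemma 2.2.** If $(1,1)$ and $(n,n)$ are zeros, then some coupling path has cost at most $\operatorname{def}(M)$.

*Proof.* Add both corners to an optimal chain and sort it. Consecutive elements $(x,y)$ and $(x',y')$ can be joined through $\max\{x'-x,y'-y\}-1$ intermediate entries. At least that many lines lie strictly between them, and the chain misses all of these lines. ∎

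**Lemma 2.3.** Let $M$ be $t$-local, and let $(x,y)$ and $(x',y')$ be zeros with $x\le x'$ and $y\ge y'$. If some positive matrix agrees with $M$ on the lines through these zeros, then $x'-x\le4t$ and $y-y'\le4t$.

*Proof.* A path of cost zero in that matrix contains entries $(x,z)$ and $(x',z')$ with $z\le z'$. Both are zeros of $M$, so $y\le z+2t\le z'+2t\le y'+4t$. The same argument on the two rows bounds $x'-x$. ∎

## 3 Problem definition and results

### 3.1 The basic problem

We use the model of [1]. A *query* names a line and returns its zeros. The matrix is *$\varepsilon$-far* if every coupling path has cost greater than $\varepsilon n$. The main diagonal has cost at most $n$, so we assume $0<\varepsilon<1$.

**Definition 3.1 (Fréchet-tester).** A *Fréchet-tester* always answers "yes" on positive matrices, and answers "no" with probability at least $\frac45$ on $\varepsilon$-far matrices. If $t$ is *known*, this is required only on $t$-local matrices. A *locality-oblivious* tester is not given $t$ and must be correct on all matrices.

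We count queries in the worst case and do not optimize running time. Answers are stored, so there are never more than $2n$ queries.

Both of our testers first check that $(1,1)$ and $(n,n)$ are zeros, and answer "no" otherwise. By Lemma 2.2, it then suffices to reject matrices with $\operatorname{def}(M)>\varepsilon n$.

We may also *pad* $M$ to any size up to $2n$, with new zeros on the main diagonal only. This preserves positivity, $t$-locality and the deficiency. After padding, $n$ denotes the new size, and $\varepsilon$ is rescaled so that $\varepsilon n$ is unchanged.

### 3.2 Main results

Throughout, let
$$N=\max\{\varepsilon n,16\}\qquad\text{and}\qquad\Lambda=\frac{\log N}{\log\log N}.$$
The table gives the number of queries on $t$-local matrices.

| | Afshani et al. [1] | This paper |
|---|---|---|
| $t$ known | $O(\frac t\varepsilon\log\frac t\varepsilon)$ | $\Theta(\min\{n,\frac t\varepsilon\})$ |
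| $t$ unknown | $O((t^3+t^2\log n)\frac{\log\log t}\varepsilon)$ | $\Theta(\min\{n,\frac{t+\Lambda}\varepsilon\})$ |

The upper bounds are Theorems 4.6 and 5.4. The lower bounds are Theorems 6.3 and 6.6. They hold for $\varepsilon\le\frac1{32}$, and the second requires $t\ge2$. Theorem 6.6 also shows that $\Omega(\min\{n,t/\varepsilon,\Lambda/\varepsilon\})$ queries are needed when $t$ is known and two-sided error is allowed.

### 3.3 Techniques

The testers of [1] look for blocks of consecutive lines that no path of cost zero can cross. Trying every dyadic block length costs a logarithmic factor. We instead start at a random line and let the input determine how far to read.

We arrange the rows and columns in a common order. A *scan* reads lines in this order for as long as its first line still contributes to the deficiency of the part read so far. In a far matrix, $\Omega(\varepsilon n)$ starting lines contribute until the scan finds a reason to reject. On the other hand, only $O(t)$ scans can pass any given line. A random scan therefore has expected length $O(t)$ and rejects with probability $\Omega(\varepsilon)$.

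It remains to construct the order. If $t$ is known, we construct it in pieces and use locality to show that the pieces fit together. If $t$ is unknown, we construct one global order and access it by interpolation search. Every execution of the first phase of that tester yields a parameter for which scans are safe, so no locality tester is needed.

## 4 Testing the discrete Fréchet distance

### 4.1 The algorithm

**Schedules.** A *schedule* is a sequence of distinct lines in which the columns appear in increasing order, and so do the rows. Fix an integer $w\ge1$. A zero is *short* if both of its lines occur in the schedule, at most $w$ positions apart. A line of the schedule is *tight* (or *$w$-tight*) if it is not a barrier and all of its zeros are short.

Give a column at position $p$ the key $p$, and a row at position $p$ the key $p+w+\frac12$. Sorting by key yields the *delayed order* $\mu_1,\dots,\mu_m$. No line moves by more than $w$ places. Thus, in the delayed order, the column of a short zero precedes its row, by at most $3w$ places.

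For $a\le b$, consider chains of short zeros both of whose lines are among $\mu_a,\dots,\mu_b$. Let $d(a,b)$ be the least number of tight lines among $\mu_a,\dots,\mu_b$ missed by such a chain. Set $d(b+1,b)=0$. We say that $a$ is *alive at $b$* if
$$d(a,b)>d(a',b)\qquad\text{for all }a<a'\le b+1.$$

> **Scan$(a)$.** For $b=a,a+1,\dots,m$, perform *step $b$*:
> 1. If $a$ is not alive at $b$, stop.
> 2. If $d(a,b)>6w$, reject.

The scan *passes* step $b$ if it neither stops nor rejects there. To run it up to step $b$, it suffices to know and query the lines at positions $a-2w,\dots,b+2w$ of the schedule.

**Guides.** Let $f(x)$ be the row of the highest zero in column $x$, with $f(x)=0$ if $x=0$ or the column is a barrier. Note that $f(n)=n$. To *probe* $x$ is to query column $x$ and row $f(x)$, where they exist.

A *guide* is a nondecreasing function $g\colon\{u,\dots,u'\}\to\{0,\dots,n\}$. It defines a schedule as follows: for $x=u+1,\dots,u'$, list the rows $g(x-1)+1,\dots,g(x)$ and then column $x$.

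Every value $g(x)$ that we compute will be *supported*. This means that there are probed indices $x^-\le x\le x^+$ with
$$f(x^+)\le g(x)\le f(x^-).$$
We repeatedly use the following *median rule*. Suppose that $u<x<u'$ and that $g(u)\le g(u')$ are supported. Probe $x$ and set
$$g(x)=\operatorname{median}\{g(u),f(x),g(u')\}.$$
This value is supported. Indeed, if $g(x)\le f(x)$ we take $x^-=x$. Otherwise $g(x)=g(u)$, and we take $x^-=u^-$. The choice of $x^+$ is symmetric.

**Runs.** Now let $t$ be known and set $w=10t$. Let $S$ be the smallest power of two that is at least $\min\{60t^3,n\}$, and pad $n$ to the next multiple of $S$. The column intervals $(jS,(j+1)S]$ are called *links*. If there is more than one link, then $S\ge60t^3$.

Set $g(jS)=f(jS)$ for all $j$. A link *rises* if $g(jS)\le g((j+1)S)$. Inside a rising link, define $g$ by applying the median rule at the midpoint and recursing on both halves.

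A *run* is a maximal sequence of consecutive rising links. On each run, $g$ is a guide and defines a schedule. A line is *regular* if it is tight in the schedule of some run. This run is unique, because it must contain the column of every zero on the line.

Computing $g$ on $\ell$ consecutive columns takes $O(\ell+\log S)=O(\ell+t)$ queries. The same bound therefore covers $\ell$ consecutive positions of a schedule around a given column. We can decide regularity with $O(t)$ queries: query the line, take the column of one of its zeros, and generate $2w$ positions on either side of that column.

> **Algorithm 1** ($t$ known). Let $r=\lceil24/\varepsilon\rceil$.
> 1. If $\varepsilon n<24w$, query all lines and answer exactly.
> 2. Query $\lceil96t/\varepsilon\rceil$ uniformly random lines. Return "no" if one is a barrier.
> 3. Perform $r$ independent *trials*. In each, choose a uniformly random line and return "no" if it is not regular. Otherwise it is some $\mu_a$ in its run, and we execute Scan$(a)$ there. Return "no" if the scan rejects, or if it reaches a step $b$ with $\mu_b$ not tight.
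> 4. Return "yes" when the trials are finished, or as soon as the scans have made more than $10r(6w+1)$ steps in total.

### 4.2 Basic properties of scans

The next two lemmas hold for every matrix, every schedule and every $w$.

**Lemma 4.1 (Exchange Lemma).** For $a\le a'\le b+1$ and $b\le b'$,
$$d(a,b')+d(a',b)\le d(a,b)+d(a',b').$$

*Proof.* Represent a short zero by the interval from its column to its row in the delayed order. Two short zeros are inverted exactly if one interval lies *strictly inside* the other, that is, it is contained in the other and shares no endpoint with it.

Let $A$ and $B$ be optimal chains for $[a,b]$ and $[a',b']$. Define two subsets of $A\cup B$:

- $U$ consists of the intervals that lie strictly inside no member of $A\cup B$.
- $V$ consists of the intervals contained in $[a',b]$ that have no member of $A\cup B$ strictly inside them.

Then $U$ is a chain for $[a,b']$ and $V$ is a chain for $[a',b]$. Each index lies in as many of these two windows as of the two original ones. So it suffices to show that each line is covered by at least as many of $U,V$ as of $A,B$.

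Suppose $\alpha$ lies strictly inside $\beta$, with both in $A\cup B$. They come from different chains, so $\alpha\subseteq[a,b]\cap[a',b']=[a',b]$. A third interval strictly inside $\alpha$ would be inverted with both $\alpha$ and $\beta$, and so could belong to neither chain. Hence $\alpha\in V$. This shows $U\cup V=A\cup B$, which handles lines covered once.

Now let a line be covered by $\alpha\in A$ and by $\beta\in B$. These intervals share their left endpoint or share their right endpoint, so one contains the other. The smaller lies in $[a',b]$. An interval strictly inside it would be inverted with both $\alpha$ and $\beta$, so the smaller belongs to $V$. For the same reason the larger belongs to $U$. Thus both $U$ and $V$ cover the line. ∎

**Lemma 4.2 (Scan Lemma).**

1. If $M$ is positive, no scan rejects.
2. At least $d(1,m)-6w$ of the $m$ scans reject. Each rejecting scan starts at a tight line.
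3. For every $b$, at most $6w$ scans pass step $b$.

*Proof.* For (1), take a path of cost zero and keep its short zeros that have both lines among $\mu_a,\dots,\mu_b$. Let $\mu_c$ be tight, with $a+3w\le c\le b-3w$. The path has a zero on $\mu_c$. This zero is short and is therefore kept. Hence $d(a,b)\le6w$.

For (3), fix $b$. Clearly $d(a,b)\le d(a+1,b)+1$. So the integer sequence
$$d(b+1,b),\ d(b,b),\ \dots,\ d(1,b)$$
starts at zero and rises by at most one per term. The indices alive at $b$ are those at which it reaches a new maximum. Their values are exactly $1,2,\dots,\max_a d(a,b)$, each occurring once. At most $6w$ of these values are at most $6w$.

For (2), the same observation with $b=m$ gives at least $d(1,m)-6w$ indices $a$ that are alive at $m$ and have $d(a,m)>6w$. For such an $a$, any $b\ge a$ and any $a<a'\le b+1$, the Exchange Lemma gives
$$d(a,b)-d(a',b)\ge d(a,m)-d(a',m)>0.$$
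So $a$ is alive at every step, and Scan$(a)$ rejects at step $m$ at the latest. Finally, if $\mu_a$ is not tight, then $d(a,a)=0$ and the scan stops at once. ∎

### 4.3 Analysis of the algorithm

We first show that supported guides give tight schedules on positive inputs. Section 5 needs a version that applies during the execution.

Let $g$ be a guide on $\{0,\dots,n\}$ with $g(0)=0$ and $g(n)=n$. Its schedule contains all $2n$ lines, and column $u$ has position $u+g(u)$. A position $c$ with $u-1+g(u-1)<c\le u+g(u)$ is *located* once supported values $g(u-1)$ and $g(u)$ have been computed.

**Lemma 4.3.** Let $M$ be $t$-local, and suppose some positive matrix agrees with all answers received so far. Let $(x,y)$ be a zero whose two lines have been queried and have positions $a<b$. Then at most $10t$ of the positions $a,\dots,b-1$ are located.

In particular, if $M$ is positive and all values of $g$ are supported, then every line is $10t$-tight.

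*Proof.* Let $c\in[a,b-1]$ be located, with $u$ as above. Suppose the first $c$ lines consist of $X$ columns and $Y$ rows. Then $X\in\{u-1,u\}$ and $g(X)\le Y\le g(u)$. Exactly one of the two lines of $(x,y)$ is among the first $c$.

*Case 1: $x\le X$ and $y>Y$.* For $z=X^+$ we have $x\le X\le z$ and $y>Y\ge f(z)$. Column $z$ was queried, so it is not a barrier. Lemma 2.3 for $(x,y)$ and $(z,f(z))$ gives $0\le X-x\le4t$ and $0\le y-Y\le4t$.

*Case 2: $x>X$ and $y\le Y$.* For $z=u^-$ we have $z\le X+1\le x$ and $f(z)\ge Y\ge y$. Lemma 2.3 gives $0\le x-X\le4t+1$ and $0\le Y-y\le4t$.

Since $c=X+Y$, both cases give $-4t-1\le c-x-y\le4t$. This leaves $8t+2\le10t$ possible values of $c$. For the last statement, regard all lines as queried and all positions as located. ∎

The next lemma lets us combine chains from different runs. Like the Barrier Lemma of [1], it charges large jumps between zeros to barriers.

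**Lemma 4.4 (Gluing Lemma).** Let $M$ be $t$-local with $Z$ barriers and with zeros at $(1,1)$ and $(n,n)$. There is a set $E$ of at most $4tZ$ lines with the following property. If $(x,y)$ and $(x',y')$ are zeros with $x'>x+7t^3$ and $y'<y$, then column $x$ and row $y$ both belong to $E$.

*Proof.* Let $\bar u<u$ be consecutive non-barrier columns with $j\ge1$ barriers between them. Put all rows $y$ with $f(\bar u)<y\le f(u)$ into $E$. By locality, there are at most $t(3+j)\le4tj$ of them.

Similarly, let $e(v)$ be the column of the leftmost zero in a non-barrier row $v$. For consecutive non-barrier rows $v<\bar v$ with a barrier between them, put all columns $x$ with $e(v)\le x<e(\bar v)$ into $E$. Altogether $|E|\le4tZ$.

Now let $(x,y)$ and $(x',y')$ be zeros with $x<x'$ and $y>y'$.

Suppose row $y$ is not in $E$. Let $u\ge x'$ be the first column with $f(u)\ge y$, which exists because $f(n)=n$. If $u=x'$, then $f(u)-y\le2t$. Otherwise the preceding non-barrier column $\bar u\ge x'$ satisfies $f(\bar u)<y\le f(u)$. Since $y\notin E$, we get $\bar u=u-1$ and hence $f(u)-y\le3t$. Locality for $(x,y)$ and $(u,f(u))$ now gives $x'-x\le u-x\le5t^2$.

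Suppose instead that column $x$ is not in $E$. Let $v\le y'$ be the last non-barrier row with $e(v)\le x$, which exists because $e(1)=1$. The same argument gives $x-e(v)\le3t$. Hence $y-y'\le y-v\le5t^2$, and so $x'-x\le t(2+5t^2)\le7t^3$. ∎

**Lemma 4.5 (Main Lemma).** Let $M$ be $t$-local with at most $\frac{\varepsilon n}{16t}$ barriers, and let $\operatorname{def}(M)>\varepsilon n\ge24w$. Then a trial without a step limit returns "no" with probability at least $\varepsilon/8$.

*Proof.* Let $I$ be the number of lines that are not regular, and let $d_1,\dots,d_R$ be the values of $d(1,m)$ for the $R$ runs. By the Scan Lemma, the number $\rho$ of lines whose trial returns "no" satisfies
$$\rho\ge I+\sum_j\max\{0,d_j-6w\}.$$

Take an optimal chain from each run, and discard the zeros that have both lines in $E$. Columns of different runs are more than $S\ge60t^3$ apart. By the Gluing Lemma, the remaining zeros form a single chain. Discarding uncovers only lines of $E$, so
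$$\operatorname{def}(M)\le I+\sum_jd_j+|E|.$$

Between two consecutive runs lie at least $S\ge6w$ columns that are not regular. Hence $6w(R-1)\le I$, and
$$\varepsilon n<\operatorname{def}(M)\le\rho+6wR+|E|\le2\rho+6w+|E|\le2\rho+\frac{\varepsilon n}2.$$
So more than $\varepsilon n/4$ of the $2n$ lines lead to "no". ∎

**Theorem 4.6.** For known $t$, Algorithm 1 is a Fréchet-tester that uses $O(\min\{n,t/\varepsilon\})$ queries.

*Proof.* A trial with $\ell$ scan steps takes $O(\ell+t)$ queries, so the step limit gives the query bound.

Let $M$ be positive. Every link rises: this is clear for the first link, and follows from Lemma 2.3 and $S>4t$ for the others. So there is a single run, and all lines are tight by Lemma 4.3. No scan rejects, and the answer is "yes".

Let $\operatorname{def}(M)>\varepsilon n$. If there are more than $\frac{\varepsilon n}{16t}$ barriers, step 2 misses all of them with probability at most $e^{-3}$. Otherwise, by the Main Lemma, $r$ unlimited trials all fail to return "no" with probability at most $e^{-3}$.

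It remains to account for the step limit. A trial passes step $b$ only if $\mu_b$ is tight in the current run. Each line is tight in at most one run, and there it is passed by at most $6w$ scans. So the $2n$ possible trials make at most $2n(6w+1)$ steps in total. By Markov's inequality, the limit is exceeded with probability at most $\frac1{10}$. The error probability is at most $e^{-3}+\frac1{10}<\frac15$. ∎

## 5 Locality-oblivious testing of the discrete Fréchet distance

Without $t$ we cannot choose the length of the links, so we use one guide for the whole matrix. Binary subdivision would cost $\Theta(\log N)$ queries per sample. We first reduce this to $O(\Lambda)$.

### 5.1 An interpolating guide

If $\varepsilon n<16$, we can afford to query every line. So assume $N=\varepsilon n$, and set
$$k=\max\{2,\lfloor(\log N)^{1/8}\rfloor\},\qquad D=\lfloor\log_kN\rfloor,\qquad T=kD.$$
Then $D=\Theta(\Lambda)$ and $k^7=O(D)$, and
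$$k^3\sqrt T=O(\Lambda),\qquad\log_kT=O(1).\tag{1}$$

Pad $n$ to the next multiple of $k^D$, and split the columns into at most $k/\varepsilon$ intervals of length $k^D$, called *roots*. Probe all their endpoints. For an endpoint $u$, let $g(u)$ be the maximum of $f$ over the endpoints up to $u$. These values are nondecreasing and supported, with $g(0)=0$ and $g(n)=n$.

Each root is subdivided by a $k$-ary tree. A *node* $(u,u']$ has width $W=u'-u$, height $H=g(u')-g(u)$ and *size* $W+H$. It occupies $W+H$ consecutive positions of the schedule. If $W>1$, its children are delimited by $u_i=u+iW/k$ for $0\le i\le k$.

For $0<i<k$, we say that $u_i$ is *on the chord* if
$$\Big|f(u_i)-g(u)-\frac{iH}k\Big|<\frac H{2k}.$$
In that case we set $g(u_i)=f(u_i)$. These values increase with $i$ and lie between $g(u)$ and $g(u')$.

The remaining values are defined from left to right by the median rule
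$$g(u_i)=\operatorname{median}\{g(u_{i-1}),f(u_i),g(u_j)\},$$
where $j>i$ is the next index on the chord, or $j=k$ if there is none. This defines a guide for every input matrix.

A value on the chord is found with a single probe. All values of a node can be found by *opening* it, that is, by probing all the $u_i$. In both cases the computed values are supported. We call a node *rough* if some $u_i$ with $0<i<k$ is off the chord.

To locate a position $c$, we descend from the root that contains it. At a node, let
$$i=\Big\lceil\frac{k\,(c-u-g(u))}{W+H}\Big\rceil,$$
and probe the $u_j$ with $i-2\le j\le i+1$ and $0<j<k$. A column $u_j$ on the chord has its position within $H/(2k)$ of $u+g(u)+j(W+H)/k$. So if all probed columns are on the chord, they identify the child containing $c$ and the values at its endpoints. Otherwise the node is rough, and we open it.

**Lemma 5.1.** For every matrix, the sum of $\sqrt{WH}$ over all rough nodes is at most $8k^2n$.

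*Proof.* Consider a node with $H>0$ whose children have heights $\eta_1H,\dots,\eta_kH$. The sum of $\sqrt{\text{width}\cdot\text{height}}$ over the children is $F\sqrt{WH}$, where $F=\sum_i\sqrt{\eta_i/k}\le1$.

If the node is rough, then $|g(u_i)-g(u)-iH/k|\ge H/(2k)$ for some $i$. Otherwise the values $g(u_0),\dots,g(u_k)$ would be distinct. Every median would then equal $f(u_i)$, and all $u_i$ would be on the chord.

Consequently $\sum_i|\eta_i-1/k|\ge1/k$. By the Cauchy–Schwarz inequality,
$$\frac1{k^2}\le\sum_i\big(\sqrt{\eta_i}-\sqrt{1/k}\big)^2\cdot\sum_i\big(\sqrt{\eta_i}+\sqrt{1/k}\big)^2=4(1-F^2)\le8(1-F).$$

So replacing a node by its children never increases the sum of $\sqrt{WH}$. For a rough node, it decreases the sum by at least $\sqrt{WH}/(8k^2)$. Both statements are trivial if $H=0$. Over the roots the sum is at most $n$, again by Cauchy–Schwarz, and it is never negative. ∎

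Call a node *fat* if $W\le2TH$ and $H\le2TW$. Call it *near* a position $a$ if it occupies a position within distance $W+H$ of $a$.

A fat node has size at most $3\sqrt{TWH}$, and any node is near at most $3(W+H)$ positions. Lemma 5.1 therefore gives the following.

**Corollary 5.2.** The expected number of fat rough nodes near a uniformly random position is at most $36k^2\sqrt T$.

### 5.2 The combined algorithm

The algorithm chooses $w$ by sampling and then scans. Each sample starts at a position $a$ and locates a growing interval of positions around it. We call this process a *walk* from $a$. An opening during this walk is *charged* if the node is fat and near $a$.

> **Algorithm 2** ($t$ unknown). Let $r=\lceil24/\varepsilon\rceil$.
> 1. Compute $g$ at the endpoints of the roots.
> 2. Choose $r$ uniformly random positions. For each such position $a$, locate it, query its line, and query all lines that meet this line in a zero. Then locate $a\pm1,a\pm2,\dots$ until all those lines have appeared. Let $w$ be the largest radius reached.
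> 3. If $\varepsilon n<24w$, query all lines and answer exactly.
> 4. Execute Scan$(a)$ for $r$ new uniformly random values $a\in\{1,\dots,2n\}$. Return "no" if a scan rejects, and "yes" otherwise.
>
> Two rules apply throughout.
> - Return "no" as soon as no positive matrix agrees with the answers received.
> - Return "yes" as soon as there have been more than $20r(6w+1)$ scan steps or more than $1440\,rk^2\sqrt T$ charged openings.

The first rule can be checked by treating all unknown entries as zeros.

### 5.3 Analysis of the algorithm

**Lemma 5.3.** On a $t$-local matrix, Algorithm 2 makes $O((t+\Lambda)/\varepsilon)$ queries.

*Proof.* While the algorithm is running, some positive matrix agrees with its answers. By Lemma 4.3, a walk in step 2 cannot go beyond radius $10t+1$. Hence $w=O(t)$, and step 3 takes $O(t/\varepsilon)$ queries. By the step limit, the intervals of all walks have total length $O(t/\varepsilon)$. Step 1 takes $O(k/\varepsilon)$ queries. It remains to count the probes used for locating positions.

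We claim that if $t\le T$, then every visited node with $W\ge22T^2$ is fat. Each endpoint $u\ge1$ of the node has been probed and has a supported value, so Lemma 2.3 gives $|g(u)-f(u)|\le4t$. For the endpoint $0$ we use the zero $(1,1)$ instead. We obtain two zeros whose columns differ by $W$ or $W-1$, and whose rows differ by $H$ up to an error of $8t$. Locality yields
$$H\le8t+t(2+W)\le2TW,\qquad W\le1+t(2+H+8t)\le TH+\frac W2.$$
This proves the claim.

Now consider a walk from $a$ whose interval $J$ has length $\ell$. Every node it visits meets $J$. The columns probed at nodes of size at most $\ell$ lie within $\ell$ positions of $J$, so there are $O(\ell)$ of them.

On each level, at most two nodes of size greater than $\ell$ meet $J$, and they are near $a$. If such a node is not opened, all but $O(1)$ of the columns probed there have positions in $J$. Unopened nodes thus contribute $O(\ell+D)$ probes. An opened node costs at most $k$ probes, and the opening is charged if the node is fat.

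There remain the opened nodes of size greater than $\ell$ that are not fat. If $t>T$, they cost at most $2Dk=O(t)$ probes. If $t\le T$, the claim and (1) confine them to $O(1)$ levels, so they cost $O(k)$.

Summing over the $2r$ walks and using the limit on charged openings, we obtain
$$O\Big(\frac t\varepsilon+r(t+D+k)+rk^3\sqrt T\Big)=O\Big(\frac{t+\Lambda}\varepsilon\Big)$$
queries, by (1). ∎

**Theorem 5.4.** Algorithm 2 is a locality-oblivious Fréchet-tester. On $t$-local matrices it uses $O(\min\{n,(t+\Lambda)/\varepsilon\})$ queries.

*Proof.* The query bound is Lemma 5.3. A positive matrix is never rejected, since part 1 of the Scan Lemma holds for every $w$.

Let $\operatorname{def}(M)>\varepsilon n$, and ignore the two limits for the moment. Rank the lines by the least $w$ for which they are $w$-tight, with barriers ranked highest. With probability at least $1-e^{-3}$, step 2 samples one of the $\lceil\varepsilon n/4\rceil$ highest lines. Then either the algorithm returns "no", or at most $\varepsilon n/4$ lines fail to be $w$-tight.

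In the latter case $d(1,2n)\ge\operatorname{def}(M)-\varepsilon n/4$. If step 4 is reached, then $6w\le\varepsilon n/4$, so at least $\varepsilon n/2$ of the $2n$ scans reject. Step 4 misses all of them with probability at most $e^{-6}$.

By part 3 of the Scan Lemma, a random scan makes at most $6w+1$ steps in expectation. By Corollary 5.2, the expected number of charged openings is at most $72rk^2\sqrt T$. Each limit is therefore exceeded with probability at most $\frac1{20}$. The error probability is at most $e^{-3}+e^{-6}+\frac1{10}<\frac15$. ∎

## 6 Lower bounds

In this section $\varepsilon\le\frac1{32}$. A tester with *two-sided error* need only accept positive matrices with probability $\frac45$.

We describe the instances as matrices. To realize a matrix with at least one zero by curves, take two graph paths $p_1,\dots,p_n$ and $q_1,\dots,q_n$, and add an edge $p_xq_y$ for every zero $(x,y)$. Give all edges length $\delta$ and use the shortest path metric. If all zeros satisfy $|x-y|\le t$, no edge changes the index by more than $t$, so both curves are $t$-straight.

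**Observation 6.1.** Even for known $t=1$ and two-sided error, $\Omega(\min\{n,1/\varepsilon\})$ queries are needed.

Indeed, take the matrix whose zeros form the main diagonal, and turn $\lfloor\varepsilon n\rfloor+1$ random zeros into ones. The result is $\varepsilon$-far. Any fixed line changes with probability at most $\varepsilon+1/n$.

### 6.1 The dependence on the locality

The hard instance has stripes of zeros that drift slowly out of a band around the diagonal. A path can stay in the band by changing stripes wherever the tester has not looked.

**Lemma 6.2.** Let $10\le t\le\varepsilon n$ and $p=\lfloor\frac1{16\varepsilon}\rfloor$. There is an $\varepsilon$-far $t$-local matrix $M$ such that, for any $q\le pt/16$ lines, some positive $t$-local matrix agrees with $M$ on those lines.

*Proof.* The *offset* of an entry $(x,y)$ is $y-x$, and its *level* is $x+\lfloor x/p\rfloor-y$. The *band* consists of the entries with offset in $[0,t]$. Every matrix whose zeros lie in the band is $t$-local. The zeros of $M$ are the band entries that have level $0$ or $1$ modulo $4$, together with the band entries of row $n$.

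Since $p\ge2$, a coupling path starts at level $0$. It ends at level $\lfloor n/p\rfloor$, and each step raises the level by at most two. The zeros of row $n$ have level at least
$$L=\lfloor n/p\rfloor-2t\ge14\varepsilon n-1.$$
For each $i\ge0$ with $4i+4\le L$, the path therefore visits a one at level $4i+2$ or $4i+3$. Its cost is at least $\lfloor L/4\rfloor>\varepsilon n$.

Now mark $q$ lines. Obtain $M'$ from $M$ by turning every band entry that lies on no marked line into a zero. We construct a path from $(1,1)$ by moves that start and end at levels $0$ or $1$ modulo $4$. At an entry $(x,y)$ with $y<n$, apply the first rule that fits.

1. If the offset is at least $4$, and row $y$ and columns $x+1,\dots,x+4$ are unmarked, then *hop*: go right until the level reaches or exceeds the next multiple of $4$. This takes at most four steps.
2. If the level is $1$ modulo $4$, step up.
3. Step diagonally.

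The offset never becomes negative, and only up-steps increase it. A move can end at level $1$ modulo $4$ only in a column divisible by $p$. So up-steps occur only in such columns, at most once in each.

Suppose the offset reaches $t+1$. Consider the part of the path that ends there and begins at the last earlier entry with offset $4$. Every move in this part that is not a hop is caused by a marked line. At most one such move starts in each row, and at most two start in each column. So a marked row causes at most one such move and a marked column at most eight, for a total of at most $8q$.

Let the hops in this part consist of $h$ steps. The part advances by at most $8q+h$ columns, so its final offset is at most
$$4+\Big(\frac{8q+h}p+1\Big)-h\le5+\frac t2\le t,$$
a contradiction.

Thus the path reaches row $n$ inside the band, visiting only zeros of $M'$. It then follows row $n$ to $(n,n)$, so $M'$ is positive. ∎

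**Theorem 6.3.** For known $t$, every Fréchet-tester needs $\Omega(\min\{n,t/\varepsilon\})$ queries. This holds even for $t$-straight curves whose edges all have length $\delta$.

*Proof.* Let $t'=\lfloor\min\{t,\varepsilon n\}\rfloor$. If $t'<10$, Observation 6.1 suffices. Otherwise take the matrix of Lemma 6.2 for $t'$. The tester rejects it with positive probability. A rejecting execution with at most $pt'/16$ queries would be equally likely on a positive matrix, which is not allowed. Finally, $pt'=\Omega(\min\{n,t/\varepsilon\})$, and all zeros of the matrices used satisfy $|x-y|\le t$. ∎

### 6.2 The dependence on the number of vertices

Following Belovs [4], we use independent random shifts at many scales to hide a swap at one scale. The counting argument in Lemma 6.5 also follows his. Our construction must in addition be square and local, and must withstand row queries as well as column queries.

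Fix $D\ge2$, let $K=6D^2$ and $C=K+3D$, and assume $C^D\le\varepsilon n$. Put
$$L_0=\lfloor4\varepsilon n/C^D\rfloor+1,\qquad L_h=C^hL_0.$$
Then $4\varepsilon n<L_D\le5\varepsilon n$.

A *block of rank $h$* is an $L_h\times L_h$ matrix, defined recursively. For rank $0$, the zeros form the main diagonal. A block of rank $h\ge1$ is divided into $C\times C$ cells of side $L_{h-1}$ and has a *shift* $s\in\{1,\dots,D\}$. For $1\le i\le K$, the cell $(D+i,D+s+i)$ holds its $i$-th *child*, a block of rank $h-1$.

The only other zeros of the block form two *connectors*. One crosses the rectangle of $D\times(D+s)$ cells before the first child. The other crosses the rectangle of $2D\times(2D-s)$ cells after the last child. Both rectangles have aspect ratio at most two. We can therefore fix each connector to be a corner-to-corner path, using coupling steps, with at most two entries in any line.

Place $m=\lfloor n/L_D\rfloor=\Omega(1/\varepsilon)$ *top blocks* of rank $D$ along the main diagonal, and fill the rest of the diagonal with zeros. Let $\omega$ assign a shift to every block, and call the resulting matrix $M(\omega)$. Its zeros form a coupling path with at most two entries in any line. So $M(\omega)$ is positive and $2$-local.

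Let $\sigma_i=1$ for odd $i$ and $\sigma_i=-1$ for even $i$. For $1\le j\le m$ and $2\le h\le D$, obtain $M_{j,h}(\omega)$ by making two changes to every block of rank $h$ inside the $j$-th top block:

- Move its $i$-th child to the cell $(D+i,D+s+i+\sigma_i)$, for each $i$.
- Replace the connectors of its children by ones.

**Lemma 6.4.** The matrix $M_{j,h}(\omega)$ is $\varepsilon$-far and $31D$-local.

*Proof.* The moved children form pairs in which every zero of one child is inverted with every zero of the other. A coupling path avoids the zeros of at least one child of each pair, and so visits a one in each column of that child. The moved children occupy at least
$$(K/C)^DL_D\ge\Big(1-\frac1{2D}\Big)^DL_D\ge\frac{L_D}2$$
columns. Hence the cost is at least $L_D/4>\varepsilon n$.

For locality, let two zeros be $\Delta x$ columns and $\Delta y$ rows apart. If neither was moved, or both lie in the same moved child, they still satisfy $2$-locality.

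Otherwise one zero lies in a moved child, and the other lies outside the rows and columns of that child. Since the child's connectors were removed,
$$\min\{\Delta x,\Delta y\}\ge DL_{h-2}=\frac{L_{h-1}}{6D+3}.$$
Moving changed the row difference by at most $2L_{h-1}\le(12D+6)\min\{\Delta x,\Delta y\}$. The $2$-locality of $M(\omega)$ now gives both locality inequalities with parameter $24D+14\le31D$. ∎

**Lemma 6.5.** Suppose an algorithm accepts each $M(\omega)$ and rejects each $M_{j,h}(\omega)$ with probability at least $\frac45$. Then it makes $\Omega(D/\varepsilon)$ queries in expectation on $M(\omega)$ for uniformly random $\omega$.

*Proof.* Let $q$ be this expectation, and consider an execution on $M(\omega)$. A block is *touched* if a queried line passes through it. The pair $(j,h)$ is *exposed* if one of the following happens inside the $j$-th top block.

- (a) A block of rank $h$ has two touched children.
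- (b) A queried line meets a connector of a block of rank $h$ or $h-1$.
- (c) A touched block of rank $h$ has shift $1$ or $D$.

The touched blocks form a forest with at most one leaf per query. So (a) exposes at most $q$ pairs in expectation. Each line meets at most one connector, so (b) exposes at most $2q$.

The shift of a block affects only lines through that block. Whether the block is ever touched is therefore independent of its own shift. Each query touches at most $D$ blocks of positive rank, so (c) exposes at most $qD\cdot\frac2D=2q$ pairs in expectation.

Hence some fixed pair $(j,h)$ is exposed with probability at most $\frac{5q}{m(D-1)}$.

Fix the coins of the algorithm, and let $\omega$ be such that this pair is not exposed. Every touched block of rank $h$ in the $j$-th top block has exactly one touched child, say the $i$-th. Replace the shift $s$ of each such block by $s-\sigma_i$, which is a valid shift because (c) does not occur. Call the new assignment $\omega'$.

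In $M_{j,h}(\omega')$, each of these touched children occupies the same cell as in $M(\omega)$. Its connectors are gone, but no queried line meets them. So every queried line has the same zeros in both matrices, and the two executions coincide.

The map $\omega\mapsto\omega'$ is injective, since the execution on $M_{j,h}(\omega')$ identifies the touched blocks and children, and hence the changes to undo. Thus the probability of accepting $M(\omega)$ without exposing $(j,h)$ is at most the probability of accepting $M_{j,h}(\omega)$. This gives
$$\frac45-\frac{5q}{m(D-1)}\le\frac15,$$
and so $q\ge\frac3{25}m(D-1)=\Omega(D/\varepsilon)$. ∎

**Theorem 6.6.**

1. For every $t\ge2$, every locality-oblivious Fréchet-tester needs $\Omega(\min\{n,(t+\Lambda)/\varepsilon\})$ queries on some $t$-local matrix.
2. For known $t$, every tester with two-sided error needs $\Omega(\min\{n,t/\varepsilon,\Lambda/\varepsilon\})$ queries.

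*Proof.* Let $D^*$ be the largest integer $D\ge2$ with $(6D^2+3D)^D\le\varepsilon n$. If there is none, then $\Lambda=O(1)$, and both statements follow from Theorem 6.3 and Observation 6.1. Otherwise $D^*=\Theta(\Lambda)$.

For (1), an oblivious tester must reject all the matrices $M_{j,h}(\omega)$, whatever their locality. Lemma 6.5 with $D=D^*$ forces $\Omega(\Lambda/\varepsilon)$ queries on some $2$-local matrix. Theorem 6.3 supplies the other term.

For (2), take $D=\min\{D^*,\lfloor t/31\rfloor\}$. If $D\ge2$, all matrices in Lemma 6.5 are $t$-local by Lemma 6.4, and the bound follows. Otherwise $t<62$, and Observation 6.1 suffices. ∎

## 7 Conclusions

Whenever the bounds are below $n$, testing the discrete Fréchet distance on $t$-local matrices takes $\Theta(t/\varepsilon)$ queries if $t$ is known and $\Theta((t+\Lambda)/\varepsilon)$ queries if it is not. The reductions in [1, Sections 6 and 7.1], for uniformly sampled curves and for the continuous Fréchet distance, call a discrete tester as a black box. Our testers can be substituted there.

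Three questions about variants of the model remain open.

- Our scans are adaptive. For many regular languages, nonadaptive testers need an extra factor of $\log(1/\varepsilon)$ [3]. We do not know whether the same happens here.
- With two-sided error and known $t$, our bounds match for $t=O(\Lambda)$. For larger $t$, allowing false rejections might reduce the number of queries.
- Our hard instances live in graph metrics. Curves in the Euclidean plane might be easier to test.
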